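\documentclass[onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newcommand{\mb}[1]{\mathbf{#1}}
\renewcommand{\a}{\mb{a}}
\renewcommand{\b}{\mb{b}}
\renewcommand{\r}{\mb{r}}
\newcommand{\x}{\mb{x}}
\newcommand{\w}{\mb{w}}
\newcommand{\z}{\mb{z}}
\newcommand{\h}{\mb{h}}
\newcommand{\q}{\mb{q}}
\newcommand{\A}{\mb{A}}
\newcommand{\CC}{\mb{C}}
\newcommand{\I}{\mb{I}}
\newcommand{\zero}{\mb{0}}
\newcommand{\hx}{\widehat{\x}}
\newcommand{\tx}{\widetilde{\x}}
\newcommand{\xbp}{\widehat{\x}_{\mathrm{BP}}}
\newcommand{\xsb}{\widehat{\x}_{\mathrm{SBP}}}
\newcommand{\Lz}{{\Lambda_0}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

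\begin{document}

\title{Sharp Coherence-Based Performance Guarantees for Sparse Estimation Under Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of a deterministic $s$-sparse vector $\x_0\in\RR^m$ from measurements $\A\x_0+\w$, where $\A$ is a given dictionary with coherence $\mu$ and $\w$ is white Gaussian noise of variance $\sigma^2$. Ben-Haim, Eldar and Elad bounded the squared error of basis pursuit denoising (BPDN) by about $18s\sigma^2\log m$ when $s\mu<1/3$. We determine the best possible guarantee as $m/s\to\infty$ with $\log m=o(s)$. For every dictionary with $s\mu$ bounded below $1/2$, the minimax mean-squared error is $(2+o(1))s\sigma^2\log(m/s)$, exactly as for an orthonormal basis. The limit $1/2$ cannot be raised, and earlier results give this constant from the coherence only when $s\mu\to0$. The upper bound comes from a non-asymptotic guarantee for a new two-stage estimator. For BPDN itself, we show that the exact worst-case constant under the best regularization is $2/(1-2s\mu)^2$. The deterioration of coherence-based guarantees near $s\mu=1/2$ is thus real for BPDN, but is not inherent in the estimation problem.
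\end{abstract}

\section{Introduction}

Many signal processing tasks call for recovering a vector $\x_0\in\RR^m$ with at most $s$ nonzero entries from measurements $\b=\A\x_0+\w$, where $\A\in\RR^{n\times m}$ is known and $\w$ is white Gaussian noise of variance $\sigma^2$. Standard methods include basis pursuit denoising (BPDN, or the Lasso) \cite{chen98}, the Dantzig selector \cite{candes07}, and orthogonal matching pursuit (OMP). Guarantees stated in terms of the mutual coherence $\mu$ of $\A$ are useful because their hypotheses can be checked for any given dictionary.

Building on the work of Tropp \cite{tropp06}, Ben-Haim, Eldar and Elad \cite[Th.~3 and Cor.~1]{bee} proved the following guarantee. If $s<1/(3\mu)$ and $\alpha>0$, then a suitably tuned BPDN estimate satisfies
\beq\label{eq:bee}
\|\xbp-\x_0\|_2^2\le\left(\sqrt3+3\sqrt{2(1+\alpha)\log(m-s)}\right)^2s\sigma^2
\eeq
with probability exceeding $(1-(m-s)^{-\alpha})(1-e^{-s/7})$. The leading constant here is $18(1+\alpha)$. Cai, Wang and Xu \cite{cai10} then showed that $(2s-1)\mu<1$ is the sharp condition for stable recovery by constrained $\ell_1$ minimization. Penalized versions were treated in \cite{li18} for $\mu<1/(4s)$ and in \cite{wang18} under the sharp condition. The constants in these error bounds diverge as $\mu$ approaches the permitted limit. Under restricted eigenvalue assumptions, $\log m$ can be lowered to $\log(m/s)$ \cite{blt18}, and the sharp restricted isometry threshold for BPDN was found recently \cite{zhang26}. Neither result identifies the best constant in the error.

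A second line of work concerns exact constants. For an orthonormal basis, the minimax mean-squared error (MSE) as $m/s\to\infty$ is \cite{donoho92}
\beq\label{eq:bench}
(2+o(1))\,s\sigma^2\log(m/s).
\eeq
The same value holds for Gaussian random dictionaries, in probability \cite{su16} and in MSE \cite{guo24}. For deterministic dictionaries it is attained with high probability by BPDN \cite{bellec18} and by iterative hard thresholding \cite{ndaoud20}, provided that the relevant restricted eigenvalues tend to $1$. The coherence certifies this only if $s\mu\to0$. The sharp minimax MSE for fixed non-orthogonal dictionaries is described as an open problem in \cite{guo24}.

In this paper we determine the sharp constants throughout the range $\limsup s\mu<1/2$, assuming that $m/s\to\infty$ and $\log m=o(s)$. Our main result is that the minimax MSE of \emph{every} such dictionary is \eqref{eq:bench}, even though its subdictionaries may remain far from orthogonal. We also show that the worst-case error of optimally tuned BPDN exceeds \eqref{eq:bench} by exactly the factor $(1-(2s-1)\mu)^{-2}$. Reaching \eqref{eq:bench} therefore requires a different estimator. Ours consists of two convex programs, the first of which has quasi-polynomially many constraints. It serves to establish what is achievable, and is not proposed as a practical algorithm.

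Section~\ref{se:pre} presents the dictionary properties we need and defines the estimators. Section~\ref{se:det} gives an error bound for a fixed noise vector. The guarantees under Gaussian noise and their converses appear in Section~\ref{se:random}. All proofs are in the appendices.

Regarding notation, $\A_\Lambda$ and $\x_\Lambda$ are the columns of $\A$ and the entries of $\x$ indexed by $\Lambda$. We write $\|\x\|_0$ for the size of the support $\supp(\x)$, and $u_+=\max(u,0)$. Logarithms are natural.

\section{Preliminaries}
\label{se:pre}

\subsection{Characterizing the Dictionary}

Let $1\le s<m$ and $\|\x_0\|_0\le s$, and fix a set $\Lz\supseteq\supp(\x_0)$ of size $s$. We observe
\beq\label{eq:model}
\b=\A\x_0+\w,
\eeq
where the columns (atoms) $\a_j$ of $\A$ have unit norm. No relation between $n$ and $m$ is assumed. The coherence is $\mu=\max_{i\ne j}|\a_i^T\a_j|$. We use the abbreviations
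\beq
\Delta=1-(2s-1)\mu,\qquad D=1-(s-1)\mu,\qquad \tau=\sigma\sqrt{2\log(m/s)}.
\eeq
Note that $D-s\mu=\Delta$ and $D+s\mu=1+\mu$. In particular, $\Delta>0$ implies $D>\max(s\mu,1/2)$.

No guarantee based on the coherence alone is possible at $\Delta=0$ (cf.\ \cite{cai10}). The $2s$ vertices of a regular simplex have coherence $1/(2s-1)$ and sum to zero. If they are atoms, then $s$-sparse vectors arbitrarily far apart produce identical measurements.

Let $\CC=\A^T\A-\I$, with columns $\mb{c}_i$. We refer to $\CC\h$ as the \emph{interference} caused by a vector $\h$. It satisfies
\beq\label{eq:interf}
|(\CC\h)_j|\le\mu\left(\|\h\|_1-|h_j|\right).
\eeq
By Gershgorin's theorem, for each nonempty $\Lambda$,
\beq\label{eq:gersh}
\text{the eigenvalues of $\A_\Lambda^T\A_\Lambda$ are within $(|\Lambda|-1)\mu$ of $1$.}
\eeq

Our improvement rests on one further property: the set on which the interference is large can be approximated from a short list that depends only on the dictionary. Given $0<\eps<1$, put
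\beq
k=\left\lceil2\eps^{-2}\log(4m)\right\rceil .
\eeq
Let $\cW$ be the family of all sets $\{j:|v_j|>2\eps\}$, where $\mb{v}$ is an average of $k$ vectors chosen, with repetition allowed, from $\{\pm2s\,\mb{c}_i:1\le i\le m\}$. Clearly $|\cW|\le(2m)^k$.

\begin{lemma}\label{le:level}
Suppose that $2s\mu\le1$. Let $\h\ne\zero$ and $t=\|\h\|_1/(2s)$. Then there exists $W\in\cW$ such that
\beq\label{eq:level}
|(\CC\h)_j|>\eps t\ \text{ for } j\in W,\qquad |(\CC\h)_j|\le3\eps t\ \text{ for } j\notin W.
\eeq
\end{lemma}

The proof, in Appendix~\ref{ap:level}, is an application of Maurey's sampling argument \cite{pisier81}, in the $\ell_\infty$ form used in \cite{althofer94}.

\subsection{Estimation Techniques}
\label{ss:tech}

Given $\gamma>0$ and an index set $\Omega$, \emph{BPDN on $\Omega$} is the problem
\beq\label{eq:bpdn}
\min_{\x:\ \supp(\x)\subseteq\Omega}\ \tfrac12\|\b-\A\x\|_2^2+\gamma\|\x\|_1 .
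\eeq
Ordinary BPDN is the case $\Omega=\{1,\dots,m\}$, and its solutions are denoted by $\xbp$.

The Dantzig selector minimizes $\|\x\|_1$ subject to a bound on the correlations between the residual and the atoms. We measure the extent to which a residual $\r$ violates a bound $\theta$ by the convex function
\beq
F_\theta(\r)=\max_{|\Lambda|=s}\Big(\sum_{j\in\Lambda}\big(|\a_j^T\r|-\theta\big)_+^2\Big)^{1/2}.
\eeq

We now define the new estimator, which we call \emph{screened BPDN}. It assumes that $s$ and $\sigma$ are known. Choose $0<\eps\le1/18$ and set
\beq\label{eq:lambda}
\lambda=\max\left\{\tau,\ \frac{16\sigma}{\eps^3}\Big(1+\frac{\log(4m)}{\sqrt s}\Big)\right\},\qquad\rho=\frac{\eps^2\lambda}{4}.
\eeq
Let $\mathcal{R}$ be the convex set of vectors $\r\in\RR^n$ which satisfy
\beq\label{eq:R}
F_{(1+\eps)\lambda}(\r)\le\rho\sqrt s,\qquad
\|\A_W^T\r\|_2\le\rho\sqrt{\max(|W|,s)}\quad\text{for all }W\in\cW .
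\eeq
The estimate is obtained in three steps.
\begin{enumerate}
\item Draw $\mb{g}\sim N(\zero,\sigma^2\I)$ independently of $\b$. Form $\b_1=\b+\sqrt\eps\,\mb{g}$ and $\b_2=\b-\mb{g}/\sqrt\eps$.
\item Let $\tx$ solve
\beq\label{eq:screen}
\min_\x\|\x\|_1\quad\text{s.t. }\ \b_1-\A\x\in\mathcal{R},
\eeq
and put $\Omega=\{j:|\widetilde x_j|>\eps\lambda\}$.
\item Let $\xsb$ solve BPDN on $\Omega$, with measurements $\b_2$ and $\gamma=\lambda/2$.
\end{enumerate}
Problem \eqref{eq:screen} is always feasible, since a least-squares residual belongs to $\mathcal{R}$. In both programs, ties are broken by taking the solution of least Euclidean norm.

Several ingredients are known. Step~1 is the standard way of splitting one Gaussian observation into two independent ones (see, e.g., \cite{leiner}). Refitting on a selected set appears in the Gauss--Dantzig selector \cite{candes07} and the relaxed Lasso \cite{meinshausen07}. Residual constraints adapted to the dictionary were used in \cite{juditsky}. The new element is the use of the family $\cW$ in \eqref{eq:R}.

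\section{Performance under Deterministic Noise}
\label{se:det}

Both BPDN and the last step of screened BPDN will be analyzed through the following entrywise bound, which is proved in Appendix~\ref{ap:box}. In contrast to the argument of \cite{tropp06,bee}, it does not require the estimate to vanish outside $\Lz$. It also allows $\Omega$ to miss part of the true support.

\begin{lemma}\label{le:box}
Let $\w$ in \eqref{eq:model} be any vector and let $\z=\A^T\w$. Given $\Omega$, $\gamma>0$ and $\kappa>0$, define $\mb{u}\in\RR^m$ by
\beq
u_j=\begin{cases}
(\gamma+\kappa+|z_j|)/(1+\mu), & j\in\Omega\cap\Lz,\\
(\kappa+|z_j|-\gamma)_+/(1+\mu), & j\in\Omega\setminus\Lz,\\
|x_{0,j}|, & j\notin\Omega .
\end{cases}
\eeq
If $\mu\|\mb{u}\|_1<\kappa$, then every solution $\hx$ of \eqref{eq:bpdn} satisfies $|\widehat x_j-x_{0,j}|\le u_j$ for all $j$.
\end{lemma}

The parameter $\kappa$ is a trial bound on the interference, and $\mb{u}$ is the error that such interference permits. The hypothesis says that an error of this size causes less interference than was allowed for.

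\section{Performance under Random Noise}
\label{se:random}

From now on $\w\sim N(\zero,\sigma^2\I)$. Asymptotic statements refer to sequences of problems in which $\A$, $m$, $n$ and $s$ may all vary.

\subsection{Basis Pursuit Denoising}

We first sharpen \eqref{eq:bee} without changing the estimator. The proof is in Appendix~\ref{ap:bp}.

\begin{theorem}\label{th:bp}
Let $\|\x_0\|_0\le s$ and suppose that $(2s-1)\mu<1$. For $\alpha>0$, put $\beta=\sigma(1+\sqrt{3\alpha/s})$ and
\beq
\gamma=\frac D\Delta\,(\tau+3\beta).
\eeq
Then, with probability at least $1-2e^{-\alpha}$, every BPDN solution satisfies
\beq\label{eq:bp err}
\|\xbp-\x_0\|_2^2\le\Big(\frac{\tau+3\beta}{\Delta}+4\beta\Big)^2s .
\eeq
\end{theorem}

If $m/s\to\infty$ and $\alpha=o(s\log(m/s))$, then $\beta=o(\tau)$, and the right-hand side of \eqref{eq:bp err} is
\beq\label{eq:bp asym}
\frac{2+o(1)}{(1-(2s-1)\mu)^2}\,s\sigma^2\log(m/s).
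\eeq
Under the hypothesis $s<1/(3\mu)$ of \eqref{eq:bee} we have $2/\Delta^2<18$. Thus \eqref{eq:bp asym} improves the leading constant, the logarithm and the range of $\mu$, although the lower-order terms in \eqref{eq:bp err} are larger than those in \eqref{eq:bee}. With $\log m$ in place of $\log(m/s)$, the factor $\Delta^{-2}$ can already be extracted from \cite{tropp06}, and an extension to $s<1/(2\mu)$ is mentioned in \cite{bee}.

The next theorem, proved in Appendix~\ref{ap:lower}, shows that \eqref{eq:bp asym} is the exact worst case. This remains true if $\gamma$ is chosen with knowledge of both $\b$ and $\x_0$.

\begin{theorem}\label{th:lower}
Let $s\to\infty$, $m/s\to\infty$ and $\Delta\to\Delta_0\in(0,1)$. Then, eventually, there exist a dictionary $\A\in\RR^{(m-1)\times m}$ with coherence $\mu$ and an $s$-sparse vector $\x_0$ with the following property. For each fixed $\eta>0$, with probability tending to $1$, all BPDN solutions for all $\gamma>0$ satisfy
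\beq
\|\xbp-\x_0\|_2^2\ge\frac{2-\eta}{(1-(2s-1)\mu)^2}\,s\sigma^2\log(m/s).
\eeq
\end{theorem}

The dictionary is an instance of the construction which Amiraz, Krauthgamer and Nadler \cite{amiraz19} used to show that OMP can fail to recover the support. Our contribution here is the analysis of the BPDN error for all values of $\gamma$. Lower bounds for BPDN in other settings can be found in \cite{bellec18,pathak24}.

\subsection{Minimax-Optimal Estimation}

Our main theorem removes the factor $\Delta^{-2}$. Its proof is in Appendix~\ref{ap:main}.

\begin{theorem}\label{th:main}
Let $\|\x_0\|_0\le s$ and $0<\eps\le1/18$, and suppose that
\beq\label{eq:main cond}
2s\mu\le1-8\eps .
\eeq
Then, with probability at least $1-3e^{-s}$, screened BPDN satisfies
\beq\label{eq:main err}
\|\xsb-\x_0\|_2^2\le(1+8\eps)^2s\lambda^2
=(1+8\eps)^2s\sigma^2\max\left\{2\log\frac ms,\ \frac{256}{\eps^6}\Big(1+\frac{\log(4m)}{\sqrt s}\Big)^2\right\}.
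\eeq
\end{theorem}

The gain can be explained informally as follows. Let $t$ be the typical size of an error entry. The usual analysis adds noise and interference, which gives $t\le\tau+2s\mu t$ and hence $t\le\tau/(1-2s\mu)$. By Lemma~\ref{le:level}, however, the interference is appreciable only on a member of $\cW$. This family is so small that the noise is negligible, on average, on each of its members. A typical entry thus suffers from noise or from interference, but not from both. This leads to $t\le\max(\tau,2s\mu t)$, and hence to $t\le\tau$.

To obtain an exact constant, consider sequences of problems for which
\beq\label{eq:regime}
m/s\to\infty,\qquad\log m=o(s),\qquad\limsup s\mu<\tfrac12 .
\eeq
The first two conditions hold, for example, when $s$ is of order $m^a$ with $0<a<1$. Take
\beq\label{eq:eps}
\eps=\left(\frac{16\,(1+\log(4m)/\sqrt s)}{\sqrt{2\log(m/s)}}\right)^{1/3},
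\eeq
so that $\lambda=\tau$. Writing $L=\log(m/s)$, we have $\log(4m)/\sqrt{sL}=\sqrt{L/s}+\log(4s)/\sqrt{sL}\to0$. Therefore $\eps\to0$, the hypotheses of Theorem~\ref{th:main} eventually hold, and \eqref{eq:main err} becomes \eqref{eq:bench}. In Appendix~\ref{ap:minimax} we deduce the following result.

\begin{theorem}\label{th:minimax}
For every sequence of dictionaries satisfying \eqref{eq:regime},
\beq
\inf_{\hx}\ \sup_{\|\x_0\|_0\le s}E\left\{\|\hx-\x_0\|_2^2\right\}=(2+o(1))\,s\sigma^2\log(m/s),
\eeq
where the infimum is over all estimators.
\end{theorem}

The new part of Theorem~\ref{th:minimax} is the upper bound. The lower bound follows a known argument (cf.\ \cite{su16,ndaoud18}), which we include for completeness.

As an example, let $\A=[\I\ \ \mb{H}]$, where $\mb{H}$ is a normalized $n\times n$ Hadamard matrix, and let $s=1/(4\mu)=\sqrt n/4$. Then $\log(m/s)\sim\frac12\log m$. In units of $s\sigma^2\log m$, the leading term of the guarantee is $18(1+\alpha)$ in \eqref{eq:bee}, $4$ in Theorem~\ref{th:bp}, and $1$ in Theorem~\ref{th:main}. By Theorem~\ref{th:minimax}, the last value is the minimax MSE of this dictionary.

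\subsection{Support Recovery}

Let $|x_{\min}|$ be the smallest magnitude of a nonzero entry of $\x_0$. It was shown in \cite[Th.~4]{bee} that OMP finds the support with high probability when $|x_{\min}|\ge2\sigma\sqrt{2(1+\alpha)\log m}/\Delta$. This condition was sharpened in \cite{amiraz19}, where the factor $1/\Delta$ was also shown to be needed for OMP. Screening removes the factor here as well, as we prove in Appendix~\ref{ap:support}.

\begin{corollary}\label{co:support}
Assume \eqref{eq:regime} and fix $\eta>0$. There is a procedure which identifies $\supp(\x_0)$ with probability tending to $1$, uniformly over all $\x_0$ with $\|\x_0\|_0\le s$ and
\beq\label{eq:xmin}
|x_{\min}|\ge(1+\eta)\,\sigma\left(\sqrt{2\log m}+\sqrt{2\log s}\right).
\eeq
\end{corollary}

When the procedure succeeds, least squares on the recovered support coincides with the oracle estimator, which is given the support in advance. Up to the factor $1+\eta$, the amplitude \eqref{eq:xmin} is asymptotically necessary even for an orthonormal basis \cite{butucea18}.

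\section{Conclusion}

In the regime \eqref{eq:regime}, coherence has no first-order effect on the minimax MSE, whereas at $\mu=1/(2s-1)$ this MSE can be infinite. BPDN behaves differently: its worst-case error grows in proportion to $(1-(2s-1)\mu)^{-2}$, however it is tuned.

Three limitations remain. First, with the choice \eqref{eq:eps}, the program \eqref{eq:screen} has $\exp(O(\log^{7/3}m))$ constraints, and the passage from probability to MSE uses an exhaustive search. We do not know whether \eqref{eq:bench} can be attained in polynomial time for all these dictionaries. Second, the numerical constants in \eqref{eq:main err} have not been optimized, and the first term of the maximum dominates only for extremely large $m/s$. Third, we do not know whether the assumption $\log m=o(s)$ can be weakened to $s\to\infty$.

\appendices

\section{Proof of Lemma~\ref{le:level}}
\label{ap:level}

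Consider the random vector which equals $2s\sgn(h_i)\mb{c}_i$ with probability $|h_i|/\|\h\|_1$. Its entries lie in $[-1,1]$ and its mean is $\CC\h/t$. Let $\mb{v}$ be the average of $k$ independent copies. By Hoeffding's inequality and the union bound,
\[
\Pr\{\|\mb{v}-\CC\h/t\|_\infty>\eps\}\le2me^{-k\eps^2/2}\le\tfrac12 .
\]
Hence some realization satisfies $\|\mb{v}-\CC\h/t\|_\infty\le\eps$. For this realization, the set $W=\{j:|v_j|>2\eps\}$ belongs to $\cW$ and satisfies \eqref{eq:level}.

\section{Proof of Lemma~\ref{le:box}}
\label{ap:box}

Let $X$ be the space of vectors supported in $\Omega$, and let $K=\{\x\in X:\mu\|\x-\x_0\|_1\le\kappa\}$. This closed convex set is nonempty: it contains the restriction of $\x_0$ to $\Omega$, because $\mu\sum_{j\notin\Omega}|x_{0,j}|\le\mu\|\mb{u}\|_1<\kappa$. The objective in \eqref{eq:bpdn} is coercive, so it attains its minimum over $K$. Let $\x$ be any minimizer over $K$, and put $\h=\x-\x_0$.

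We claim that $|h_j|\le u_j$ for all $j$. This is clear if $j\notin\Omega$ or $h_j=0$. Otherwise, moving $x_j$ toward $x_{0,j}$ keeps $\x$ in $K$, so the one-sided derivative of the objective in this direction is nonnegative. By \eqref{eq:interf}, the quadratic term contributes
\[
-\sgn(h_j)\big(h_j+(\CC\h)_j-z_j\big)\le-(1+\mu)|h_j|+\kappa+|z_j| .
\]
The penalty contributes at most $\gamma$ if $j\in\Lz$, and exactly $-\gamma$ if $j\notin\Lz$. The claim follows.

Consequently, every minimizer over $K$ satisfies $\mu\|\h\|_1<\kappa$. It is therefore a local minimizer over $X$, and by convexity it solves \eqref{eq:bpdn}. Suppose that another solution lay outside $K$. The segment joining the two consists of solutions, so it would contain a minimizer over $K$ with $\mu\|\h\|_1=\kappa$, which is impossible. Thus all solutions of \eqref{eq:bpdn} are minimizers over $K$, and the claim applies to them.

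\section{Proof of Theorem~\ref{th:bp}}
\label{ap:bp}

We begin with two noise bounds, which will also be used later with other values of the variance.

\begin{lemma}\label{le:noise}
Suppose that $(2s-1)\mu\le1$ and $\w\sim N(\zero,\sigma^2\I)$. Let $\alpha>0$ and $\beta=\sigma(1+\sqrt{3\alpha/s})$, and let $W$ be a fixed index set. Then each of the inequalities
\beq
F_\tau(\w)\le\beta\sqrt s,\qquad\|\A_W^T\w\|_2\le\beta\sqrt{\max(|W|,s)}
\eeq
holds with probability at least $1-e^{-\alpha}$.
\end{lemma}

\begin{IEEEproof}
We use Gaussian concentration \cite[Th.~5.6]{blm13}: if $f$ is $\ell$-Lipschitz, then $f(\w)\le E\{f(\w)\}+\ell\sigma\sqrt{2\alpha}$ with probability at least $1-e^{-\alpha}$.

Let $Z$ be standard normal with density $\phi$. For $y,a\ge0$ we have $\phi(y+a)\le e^{-a^2/2}\phi(y)$, and therefore
\beq\label{eq:tail}
E\{(|Z|-a)_+^p\}\le e^{-a^2/2},\qquad p=1,2 .
\eeq
Bounding $F_\tau(\w)^2$ by the sum over all $m$ atoms gives $E\{F_\tau(\w)^2\}\le m\sigma^2e^{-\tau^2/(2\sigma^2)}=s\sigma^2$. By \eqref{eq:gersh}, $F_\tau$ is Lipschitz with $\ell^2\le1+(s-1)\mu\le3/2$. This proves the first bound.

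For the second, put $N=\max(|W|,s)$. The mean of $\|\A_W^T\w\|_2$ is at most $\sigma\sqrt N$. By \eqref{eq:gersh}, its Lipschitz constant satisfies
\[
\ell^2\le1+\frac{N-1}{2s-1}\le\frac{3N}{2s}.
\]
The last inequality holds at $N=s$, and its right-hand side has the larger slope in $N$. The second bound follows.
\end{IEEEproof}

Let $\z=\A^T\w$. By Lemma~\ref{le:noise}, with probability at least $1-2e^{-\alpha}$ we have $F_\tau(\w)\le\beta\sqrt s$ and $\|\z_\Lz\|_2\le\beta\sqrt s$. Assume that both hold. The first implies that fewer than $s$ entries of $\z$ exceed $\tau+\beta$ in magnitude. Define
\[
\zeta_j=|z_j|\ \text{ for }j\in\Lz,\qquad\zeta_j=(|z_j|-\tau-\beta)_+\ \text{ for }j\notin\Lz .
\]
Each of these two parts has at most $s$ nonzero entries and Euclidean norm at most $\beta\sqrt s$. Hence $\|\boldsymbol\zeta\|_1\le2\beta s$ and $\|\boldsymbol\zeta\|_2\le2\beta\sqrt s$.

We apply Lemma~\ref{le:box} with $\Omega=\{1,\dots,m\}$ and $\kappa=\gamma s\mu/D+2\beta$. Since $\gamma-\kappa=\gamma\Delta/D-2\beta=\tau+\beta$, the quantity $(1+\mu)u_j$ equals $\gamma+\kappa+\zeta_j$ on $\Lz$ and $\zeta_j$ elsewhere. Using $s\mu<D$, we obtain
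\[
(1+\mu)\mu\|\mb{u}\|_1\le s\mu\kappa+s\mu\gamma+2s\mu\beta<s\mu\kappa+D\kappa=(1+\mu)\kappa ,
\]
so the hypothesis of the lemma holds. Finally, $\gamma+\kappa=(1+\mu)\gamma/D+2\beta$, and thus
\[
\|\xbp-\x_0\|_2\le\|\mb{u}\|_2\le(\gamma/D+4\beta)\sqrt s .
\]
This is \eqref{eq:bp err}.

\section{Proof of Theorem~\ref{th:lower}}
\label{ap:lower}

We first construct the dictionary, following \cite{amiraz19}. Put $N=m-s$ and identify $\RR^{m-1}$ with $\RR^s\oplus V$, where $V\subset\RR^N$ is the space of vectors whose entries sum to zero. Choose unit vectors $\a_1,\dots,\a_s\in\RR^s$ whose pairwise inner products are $-\mu$. They exist because the required Gram matrix has smallest eigenvalue $D>0$. Let
\[
\mb{v}=\frac\mu D\sum_{i\le s}\a_i,\qquad\nu=\|\mb{v}\|_2^2=\frac{s\mu^2}{D}<\mu,\qquad c=\frac{(1-\nu)N}{N-1}.
\]
Let $\mb{p}_{s+1},\dots,\mb{p}_m$ be the projections onto $V$ of the standard basis of $\RR^N$, and set $\a_j=\mb{v}+\sqrt c\,\mb{p}_j$ for $j>s$. These are unit vectors. For $i\le s$ and distinct $j,l>s$,
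\[
\a_i^T\a_j=\mu,\qquad\a_j^T\a_l=\nu-c/N\in[-1/(N-1),\,\mu].
\]
Since $s\mu\to(1-\Delta_0)/2>0$ and $N/s\to\infty$, the coherence is eventually equal to $\mu$. Also, $c\to1$. Let $x_{0,i}=2\tau\sqrt s/\Delta$ for $i\le s$, and let the other entries of $\x_0$ vanish.

We may write $\mb{p}_j^T\w=\xi_j-\bar\xi$, where the $\xi_j$, $j>s$, are independent $N(0,\sigma^2)$ variables with average $\bar\xi$. Fix any $\eta>0$ so small that $1-3\eta>(1+2\eta)\Delta_0$. The following events hold with probability tending to $1$:
\begin{enumerate}
\item[(a)] $\sqrt c\,|\bar\xi|\le\eta\tau/2$ and $|\sum_{i\le s}\a_i^T\w|\le\eta\tau s$;
\item[(b)] at least $4s/(\eta\Delta_0)^2$ indices satisfy $\sqrt c\,\xi_j\ge(1-\eta)\tau$;
\item[(c)] $\sum_{j>s}(-\sqrt c\,\xi_j-(1+\eta)\tau)_+\le\eta\tau s$.
\end{enumerate}
Indeed, (a) follows from Chebyshev's inequality. The count in (b) is binomial with mean $N(m/s)^{-(1-\eta)^2+o(1)}$. The ratio of this mean to $s$ tends to infinity, so Chebyshev's inequality applies again. Once $\sqrt c\le1+\eta$, the sum in (c) has mean at most $\sqrt c\,\sigma s=o(\tau s)$ by \eqref{eq:tail}, and Markov's inequality applies.

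Assume (a)--(c), none of which involves $\gamma$. Let $\hx$ be a BPDN solution for some $\gamma>0$, and put $\h=\hx-\x_0$ and $\r=\b-\A\hx$. Since $\eta$ can be arbitrarily small, it suffices to prove that
\beq\label{eq:goal}
\|\h\|_2\ge(1-7\eta)\tau\sqrt s/\Delta .
\eeq
We may suppose that $\|\h\|_2\le\tau\sqrt s/\Delta$. Then $\widehat x_i>0$ for $i\le s$, and the optimality conditions give $\a_i^T\r=\gamma$ for these indices. Hence $\mb{v}^T\r=\gamma s\mu/D$. Let $\bar h$ be the average of $h_j=\widehat x_j$ over $j>s$. For $j>s$ we obtain
\[
\a_j^T\r=\gamma s\mu/D+\sqrt c\,\xi_j+\delta-ch_j,\qquad\text{where }\delta=c\bar h-\sqrt c\,\bar\xi .
\]
Since $|\bar h|\le\tau\sqrt{s/N}/\Delta=o(\tau)$, we eventually have $|\delta|\le\eta\tau$. Optimality requires that $|\a_j^T\r|\le\gamma$, with $\a_j^T\r=\gamma\sgn(h_j)$ if $h_j\ne0$. In terms of $\theta=\gamma\Delta/D$, this says that
\beq\label{eq:soft}
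ch_j=\big(\sqrt c\,\xi_j+\delta-\theta\big)_+-\big(-\sqrt c\,\xi_j-\delta-(1+\mu)\theta/\Delta\big)_+ ,
\eeq
where at most one of the two terms is nonzero.

If $\theta\le(1-3\eta)\tau$, then $ch_j\ge\eta\tau$ for each index counted in (b). This gives $\|\h\|_2\ge2\tau\sqrt s/(c\Delta_0)$, which eventually contradicts our supposition. Thus $\theta>(1-3\eta)\tau$, and by the choice of $\eta$ we eventually have $(1+\mu)\theta/\Delta\ge(1+2\eta)\tau$. It now follows from \eqref{eq:soft} and (c) that $c\sum_{j>s}h_j\ge-\eta\tau s$.

Summing the equations $\a_i^T\r=\gamma$ over $i\le s$, and using (a) and the fact that eventually $s\mu\le c$, we find
\[
-D\sum_{i\le s}h_i=s\gamma-\sum_{i\le s}\a_i^T\w+s\mu\sum_{j>s}h_j\ge s\gamma-2\eta\tau s .
\]
Since $D>1/2$, the Cauchy--Schwarz inequality yields
\[
\|\h\|_2\ge(\gamma/D-4\eta\tau)\sqrt s=(\theta/\Delta-4\eta\tau)\sqrt s ,
\]
which implies \eqref{eq:goal}.

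\section{Proof of Theorem~\ref{th:main}}
\label{ap:main}

Write $\b_i=\A\x_0+\w_i$ for $i=1,2$. The vectors $\w_1=\w+\sqrt\eps\,\mb{g}$ and $\w_2=\w-\mb{g}/\sqrt\eps$ are jointly Gaussian and uncorrelated, and hence independent. Their covariances are $(1+\eps)\sigma^2\I$ and $(1+1/\eps)\sigma^2\I$. Define the events
\begin{align}
G_1&=\left\{\w_1\in\mathcal{R},\ \ \|\A_\Lz^T\w_1\|_2\le\rho\sqrt s\right\},\\
G_2&=\left\{\|\A_\Omega^T\w_2\|_1\le\eps\lambda s,\ \ \|\A_\Omega^T\w_2\|_2\le\eps\lambda\sqrt s\right\}.
\end{align}
The hypotheses of the theorem are assumed in the next two lemmas. The first shows that screening returns a small set, outside which the entries of $\x_0$ are essentially no larger than $\lambda$.

\begin{lemma}\label{le:screen}
If $G_1$ occurs, then $|\Omega|\le2s/\eps$. Furthermore, there is a nonnegative vector $\mb{d}$, supported in $\Lz$, such that $\|\mb{d}\|_2\le7\eps\lambda\sqrt s$ and
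\beq\label{eq:missed}
|x_{0,j}|\le\lambda+d_j\qquad\text{for all }j\in\Lz\setminus\Omega .
\eeq
\end{lemma}

\begin{IEEEproof}
Put $\h=\tx-\x_0$ and $t=\|\h\|_1/(2s)$. Under $G_1$ the vector $\x_0$ is feasible in \eqref{eq:screen}, so $\|\tx\|_1\le\|\x_0\|_1$. This implies $\|\h_{\Lambda_0^c}\|_1\le\|\h_\Lz\|_1$, that is,
\beq\label{eq:cone}
\|\h_{\Lambda_0^c}\|_1\le st\le\|\h_\Lz\|_1 .
\eeq
Let $\r=\b_1-\A\tx$ and
\beq\label{eq:q}
\q=\A^T(\w_1-\r)=\h+\CC\h .
\eeq
For $j\in\Lz$, define $e_j=|\a_j^T\w_1|+(|\a_j^T\r|-(1+\eps)\lambda)_+$. From $G_1$ and $\r\in\mathcal{R}$ we obtain
\begin{gather}
|q_j|\le(1+\eps)\lambda+e_j\ \text{ for }j\in\Lz,\qquad\|\mb{e}\|_2\le2\rho\sqrt s=\tfrac12\eps^2\lambda\sqrt s,\label{eq:q1}\\
\|\q_W\|_2\le\tfrac12\eps^2\lambda\sqrt{\max(|W|,s)}\ \text{ for all }W\in\cW.\label{eq:q2}
\end{gather}
By \eqref{eq:interf}, we also have $\|\CC\h\|_\infty\le2s\mu t\le t$.

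We claim that there is a nonnegative vector $\mb{f}$, indexed by $\Lz$, for which
\beq\label{eq:claim}
t\le\tfrac43\lambda,\qquad|h_j|\le(1+5\eps)\lambda+f_j\ \text{ for }j\in\Lz,\qquad\|\mb{f}\|_2\le\eps\lambda\sqrt s .
\eeq
If $t\le\eps\lambda$, this follows from \eqref{eq:q} and \eqref{eq:q1} with $\mb{f}=\mb{e}$. Suppose, then, that $t>\eps\lambda$. Let $W$ be the set which Lemma~\ref{le:level} provides for $\h$, and put $N=\max(|W|,s)$. By \eqref{eq:q2},
\[
\|\q_W\|_1\le\tfrac12\eps^2\lambda N\le\tfrac12\eps tN .
\]
Together with \eqref{eq:level} and \eqref{eq:q}, this gives
\[
\eps t|W|\le\|(\CC\h)_W\|_1\le\|\q_W\|_1+\|\h\|_1\le\tfrac12\eps tN+2st .
\]
If $N=|W|$, it follows that $N\le4s/\eps$. The same bound is trivial if $N=s$. Substituting it into \eqref{eq:q2} yields
\beq\label{eq:q3}
\|\q_W\|_2\le\eps^{3/2}\lambda\sqrt s .
\eeq

Set $f_j=|q_j|$ for $j\in\Lz\cap W$ and $f_j=e_j$ for $j\in\Lz\setminus W$. By \eqref{eq:q1} and \eqref{eq:q3},
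\[
\|\mb{f}\|_2\le(\eps^{3/2}+\tfrac12\eps^2)\lambda\sqrt s\le\eps\lambda\sqrt s .
\]
We now bound $h_j=q_j-(\CC\h)_j$ separately on and off $W$, using \eqref{eq:level} and \eqref{eq:q1} in the second case:
\beq
|h_j|\le\begin{cases}
2s\mu t+f_j, & j\in\Lz\cap W,\\
(1+\eps)\lambda+3\eps t+f_j, & j\in\Lz\setminus W.
\end{cases}
\eeq
Thus $|h_j|\le M+f_j$ on $\Lz$, where $M=\max\{2s\mu t,\ (1+\eps)\lambda+3\eps t\}$. Averaging over $\Lz$ and using \eqref{eq:cone}, we get
\beq
t\le M+\eps\lambda .
\eeq
If $M=2s\mu t$, then \eqref{eq:main cond} gives $8\eps t\le\eps\lambda$, so that $M\le t\le\lambda/8$. Otherwise, since $\eps\le1/18$,
\[
t\le\frac{1+2\eps}{1-3\eps}\,\lambda\le\tfrac43\lambda,\qquad\text{and hence}\qquad M\le(1+5\eps)\lambda .
\]
In both cases \eqref{eq:claim} holds.

Each $j\in\Omega\setminus\Lz$ has $|h_j|>\eps\lambda$. By \eqref{eq:cone} and \eqref{eq:claim}, there are at most $st/(\eps\lambda)\le4s/(3\eps)$ such indices. Therefore $|\Omega|\le s+4s/(3\eps)\le2s/\eps$. For $j\in\Lz\setminus\Omega$ we have $|x_{0,j}|\le|h_j|+\eps\lambda$. The remaining assertions thus hold with $d_j=6\eps\lambda+f_j$ on $\Lz$.
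\end{IEEEproof}

\begin{lemma}\label{le:prob}
The event $G_1\cap G_2$ has probability at least $1-3e^{-s}$.
\end{lemma}

\begin{IEEEproof}
Apply Lemma~\ref{le:noise} to $\w_1$ with $\alpha=s+k\log(2m)$. Since $k\le3\eps^{-2}\log(4m)$, the corresponding value of $\beta$ is at most
\[
\sigma\sqrt{1+\eps}\,\Big(1+\sqrt3+\frac{3\log(4m)}{\eps\sqrt s}\Big)\le\frac{4\sigma}{\eps}\Big(1+\frac{\log(4m)}{\sqrt s}\Big)\le\rho ,
\]
where the last step uses \eqref{eq:lambda}. The corresponding threshold is $\sqrt{1+\eps}\,\tau\le(1+\eps)\lambda$, and $F_\theta$ is nonincreasing in $\theta$. The event $G_1$ consists of at most $2+(2m)^k$ inequalities, each of which therefore fails with probability at most $e^{-\alpha}$. Hence $\Pr\{G_1\}\ge1-2e^{-s}$.

Now condition on a value of $\w_1$ for which $G_1$ holds. The set $\Omega$ is then fixed, and $|\Omega|\le2s/\eps$ by Lemma~\ref{le:screen}. The law of $\w_2$ is unchanged. Apply Lemma~\ref{le:noise} to $\w_2$ with $W=\Omega$ and $\alpha=s$. This time
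\[
\beta=(1+\sqrt3)\sigma\sqrt{1+1/\eps}\le4\sigma/\sqrt\eps\le\eps^{5/2}\lambda/4 .
\]
With conditional probability at least $1-e^{-s}$ we have $\|\A_\Omega^T\w_2\|_2\le\beta\sqrt{2s/\eps}$, and consequently $\|\A_\Omega^T\w_2\|_1\le2\beta s/\eps$. These two bounds imply $G_2$.
\end{IEEEproof}

To prove the theorem, assume that $G_1\cap G_2$ occurs. We apply Lemma~\ref{le:box} to the measurements $\b_2$, with $\z=\A^T\w_2$ and $\gamma=\kappa=\lambda/2$. By \eqref{eq:missed},
\[
u_j\le\begin{cases}
\lambda+|z_j|, & j\in\Omega\cap\Lz,\\
|z_j|, & j\in\Omega\setminus\Lz,\\
\lambda+d_j, & j\in\Lz\setminus\Omega,
\end{cases}
\]
and $u_j=0$ for all other $j$. Since $\|\mb{d}\|_1\le\sqrt s\,\|\mb{d}\|_2\le7\eps\lambda s$, it follows from $G_2$ that
\[
\|\mb{u}\|_1\le(1+8\eps)\lambda s,\qquad\|\mb{u}\|_2\le(1+8\eps)\lambda\sqrt s .
\]
By \eqref{eq:main cond}, $\mu\|\mb{u}\|_1\le(1-8\eps)(1+8\eps)\lambda/2<\kappa$. Lemma~\ref{le:box} therefore gives $\|\xsb-\x_0\|_2\le\|\mb{u}\|_2$, which proves \eqref{eq:main err}.

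\section{Proof of Theorem~\ref{th:minimax}}
\label{ap:minimax}

\emph{Upper bound.} Choose $\eps$ by \eqref{eq:eps}, so that $\lambda=\tau$ and $\eps\to0$. We must control the error on the exceptional event of Theorem~\ref{th:main}. As in \cite{guo24}, we use sparse least squares as a safeguard.

Let $\bar\x$ minimize $\|\b-\A\x\|_2$ subject to $\|\x\|_0\le s$, and put $\h=\bar\x-\x_0$. The support of $\h$ is covered by two sets of size $s$. From \eqref{eq:gersh} and $\|\b-\A\bar\x\|_2\le\|\w\|_2$, we obtain
\[
\Delta\|\h\|_2^2\le\|\A\h\|_2^2\le2\w^T\A\h\le2\sqrt2\,\big(\tau\sqrt s+F_\tau(\w)\big)\|\h\|_2 .
\]
Thus $\|\bar\x-\x_0\|_2\le R$, where $R=3(\tau\sqrt s+F_\tau(\w))/\Delta$. Put $R_0=6\tau\sqrt s/\Delta$. By Lemma~\ref{le:noise}, $\Pr\{R>R_0\}\to0$. Integrating the tail bound in that lemma gives $E\{F_\tau(\w)^4\}=O(s^2\sigma^4)$. Since $\Delta$ is bounded away from zero, it follows that $E\{(R+R_0)^4\}=O(s^2\tau^4)$.

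Let $\hx$ be the Euclidean projection of $\xsb$ onto the ball of radius $R_0$ centered at $\bar\x$. Its error never exceeds $R+R_0$. If $R\le R_0$, the ball contains $\x_0$, and the projection does not increase the error. By Theorem~\ref{th:main} and the Cauchy--Schwarz inequality,
\[
E\{\|\hx-\x_0\|_2^2\}\le(1+8\eps)^2s\tau^2+\Big(E\{(R+R_0)^4\}\,\big(3e^{-s}+\Pr\{R>R_0\}\big)\Big)^{1/2}=(1+o(1))s\tau^2 ,
\]
uniformly in $\x_0$. Averaging $\hx$ over $\mb{g}$ yields a deterministic function of $\b$, whose MSE is no larger by Jensen's inequality.

\emph{Lower bound.} Fix $0<\eta<1/2$, and put $\ell=\lfloor m/s\rfloor$ and $t=\sigma\sqrt{2(1-2\eta)\log\ell}$. Take $s$ disjoint blocks of $\ell$ indices. Draw $\x_0$ by placing the value $t$ at one uniformly chosen position in each block, independently across blocks.

Fix an estimator $\hx$ and a block, and condition on the positions in the other blocks. After their contribution is subtracted, the observation is $t\a_J+\w$, with $J$ uniform in the block. Let $P_j$ be its law given $J=j$, and let $P_0=N(\zero,\sigma^2\I)$. Let $\Gamma$ be the set of indices in the block for which $\widehat x_j>\eta t$, and define
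\[
B_j=\{j\in\Gamma,\ |\Gamma|\le1+\eta^{-2}\}.
\]
If the squared error within the block is less than $(1-\eta)^2t^2$, then $B_J$ occurs. Moreover, $\sum_jP_0(B_j)\le1+\eta^{-2}$.

Under $P_j$, the variable $\log(dP_j/dP_0)$ has mean $(1-2\eta)\log\ell$ and variance at most $2\log\ell$. By Chebyshev's inequality, $dP_j/dP_0$ exceeds $\ell^{1-\eta}$ with $P_j$-probability at most $2/(\eta^2\log\ell)$. Therefore
\[
\frac1\ell\sum_jP_j(B_j)\le\frac{2}{\eta^2\log\ell}+\ell^{-\eta}(1+\eta^{-2})\to0 .
\]
Summing over the blocks, the MSE averaged over $\x_0$ is at least $(1-o(1))(1-\eta)^2st^2$, uniformly over estimators. Since $\log\ell\sim\log(m/s)$, letting $\eta\to0$ completes the proof.

\section{Proof of Corollary~\ref{co:support}}
\label{ap:support}

Run Steps 1 and 2 of Section~\ref{ss:tech} with $\eps$ given by \eqref{eq:eps}, so that $\lambda=\tau$. Let $\hx$ solve BPDN on $\Omega$ with measurements $\b_2$ and the smaller parameter $\gamma=\sqrt\eps\,\tau$. The procedure computes $\mb{y}=\hx+\A^T(\b-\A\hx)$ and returns
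\beq\label{eq:supp}
\{j:|y_j|>\sigma\sqrt{2\log m}+\gamma\}.
\eeq

Assume that $G_1\cap G_2$ occurs. If $j\in\supp(\x_0)\setminus\Omega$, then \eqref{eq:xmin} and \eqref{eq:missed} give $(1+\eta)\tau\le|x_{0,j}|\le\tau+d_j$. Hence $|x_{0,j}|\le(1+1/\eta)d_j$. Taking $\kappa=\gamma$ in Lemma~\ref{le:box}, we obtain
\[
\mu\|\mb{u}\|_1\le s\mu\big(2\gamma+(8+7/\eta)\eps\tau\big)=(2s\mu+o(1))\gamma ,
\]
which is eventually less than $\gamma$. By that lemma and \eqref{eq:interf}, the error $\h=\hx-\x_0$ satisfies $\|\CC\h\|_\infty<\gamma$.

Now $\mb{y}=\x_0+\A^T\w-\CC\h$. By the Gaussian tail bound and the union bound, we have
\[
\max_j|\a_j^T\w|\le\sigma\sqrt{2\log m},\qquad\max_{j\in\Lz}|\a_j^T\w|\le\sigma\sqrt{2\log s},
\]
except with probability at most $(\pi\log m)^{-1/2}+(\pi\log s)^{-1/2}\to0$. When these bounds hold, no index outside $\supp(\x_0)$ belongs to \eqref{eq:supp}. Each index in $\supp(\x_0)$ has $|y_j|>(1+\eta)\sigma\sqrt{2\log m}-\gamma$, and so belongs to \eqref{eq:supp} as soon as $2\sqrt\eps\le\eta$. Together with Lemma~\ref{le:prob}, this proves the corollary.

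\end{document}
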